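# The Hidden Sequentiality of Thin Spans of Groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thin spans of groupoids form a proof-relevant model in which the symmetries due to replication are controlled by biorthogonality. Clairambault and Forest introduced them while asking whether this treatment of symmetry, which comes from game semantics, depends on time. Their definition does not mention time. We show that the model nonetheless obeys a sequentiality law.

Up to isomorphism, a thin span is determined by the stabilisers of its witnesses. We prove that at every type of linear logic, each hyperelementary subgroup of such a stabiliser, and in particular each $p$-subgroup, preserves a sequential strategy for choosing copy indices. Up to order three the converse holds, which classifies the thin spans with hyperelementary stabilisers at those types.

The proof rests on a fixed-point theorem for processes without causal order, which we derive from the Farrell–Jones isomorphism for groups acting on products of trees. The same theorem extends the prime-power case of the Minkowski–Hajós theorem to non-lattice cube tilings.

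## I. Introduction

Game semantics and the relational model describe executions at different levels of detail. A strategy says in which order a program and its environment act, while a relation only lists the completed executions. Between the two lie *proof-relevant* models such as generalized species [1]. These attach to each execution a set of witnesses, acted on by the symmetries that permute copies of a resource.

In a species, any group of symmetries may be the stabiliser of a witness. *Thin concurrent games* [2] are more demanding. There, Player must give a *copy index* to each resource she opens, using only the indices seen so far. The *thin spans* of Clairambault and Forest [3] keep the copy indices but forget the order of play. In its place they impose a static condition: every reindexing problem against every counter-strategy has exactly one solution.

Two questions motivate [3]: whether proof-relevant models must be saturated with symmetries, as species are, and whether the thin alternative depends on time and causality. The construction in [3] shows that a thin model can be *defined* without time. It does not tell us what that model *contains*, since its morphisms are specified by a biorthogonal closure.

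One might expect it to contain a great deal. Unique solvability against all environments is also the defining property of the *process functions* studied in the foundations of physics, and some of these admit no causal order [4]. The issue is whether such behaviour can realise a symmetry that no sequential strategy realises. We prove that it cannot for any *hyperelementary* group. These are the finite groups with a normal cyclic subgroup of order prime to $p$ and of index a power of $p$, for some prime $p$.

*a) Contributions:* To each execution we attach a game in which the players take turns choosing copy indices. A *schedule* for a group of symmetries is an equivariant Player strategy in this game.

- At every type, every hyperelementary subgroup of a stabiliser of a thin span has a schedule (Theorem 3). Consequently the permutation character of *any* connected thin span is an integer combination of those of thin spans with schedules (Corollary 2).
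- Up to order three, a hyperelementary group is a stabiliser of a thin span if and only if it has a schedule (Theorem 4). This yields species that have no thin presentation, although they share no symmetry with any thin counter-strategy.
- Whenever a hyperelementary group acts on a process function, some party has an input fixed by the stabiliser of that party (Theorem 2). This also gives a theorem on the periods of cube tilings (Corollary 1).

We do not know whether "hyperelementary" can be removed from Theorems 2 and 3.

*b) Outline:* Section II turns thin spans into sets of namings and introduces schedules. Section III proves the fixed-point theorem and uses no semantics. Section IV applies it to thin spans.

## II. Thin Spans, Namings, Schedules

### A. Thin Spans

We recall what we need from [3].

*1) Orthogonality:* A **prestrategy** on a groupoid $A$ is a groupoid $S$ with a functor $\partial:S\to A$. A **reindexing problem** between prestrategies $S$ and $T$ consists of $s\in S$, $t\in T$ and $\theta:\partial s\to\partial t$. A **solution** is a pair $\varphi:s\to s'$, $\psi:t\to t'$ with $\partial\varphi=\partial\psi\circ\theta$.

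We write $S\perp T$ if every problem has a solution. By [3, Lemma 1] this is the uniform orthogonality of that paper. We call $S$ and $T$ **thinly orthogonal** if, in addition, their pullback over $A$ has only identity morphisms.

A thin groupoid $A$ carries a class $\mathbf U_A$ of **uniform** prestrategies and a subclass $\mathbf T_A$ of **strategies**. Its dual has $\mathbf U_{A^\perp}=\mathbf U_A^\perp$, and $\mathbf T_{A^\perp}$ consists of the members of $\mathbf U_A^\perp$ thinly orthogonal to all of $\mathbf T_A$. One has $A^{\perp\perp}=A$. Strategies **reflect identities**: if $\partial\varphi$ is an identity, so is $\varphi$.

*2) Types:* We consider the types
$$A,B::=o\mid A\otimes B\mid A\,⅋\,B\mid A\,\&\,B\mid A\oplus B\mid{!A}\mid{?A}.$$
The type $o$ is the self-dual one-point groupoid. All its prestrategies are uniform, and its strategies are the discrete groupoids.

The groupoids of $A\otimes B$ and $A\,\&\,B$ are $A\times B$ and $A+B$. The objects of $!A$ are families $(a_i)_{i\in I}$ with $I\subseteq\mathbb N$ finite. A morphism to $(b_j)_{j\in J}$ is a bijection $\pi:I\to J$ together with morphisms $a_i\to b_{\pi i}$.

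These three connectives have **generators** $S\times T$, $S+T$ and $!S$ respectively. The uniform prestrategies are the biorthogonal closure of the generators built from uniform prestrategies. The strategies are the thin biorthogonal closure of those built from strategies.

The other connectives are defined by De Morgan duality. A **thin span** from $A$ to $B$ is a strategy on $A^\perp\,⅋\,B$, and simple types are interpreted by $A\to B={?A^\perp}\,⅋\,B$.

### B. Strategies as Sets of Namings

*1) Shapes:* We call an object $a$ of a type a **position**. Its **shape** is a finite rooted tree made of $\otimes$-nodes, ⅋-nodes and **sites**. A site $v$ is a leaf that belongs to Player or to Opponent and carries a finite set $I_v$.

- The position of $o$ gives a node without children.
- A pair in $A\otimes B$ or $A\,⅋\,B$ gives a node of that kind, with the two shapes as children.
- A position of $A\,\&\,B$ or $A\oplus B$ has the shape it has in $A$ or $B$.
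- A family $(a_i)_{i\in I}$ in $!A$ gives a $\otimes$-node. Its children are the shapes of the $a_i$ and an Opponent site carrying $I$.
- A family in $?A$ gives likewise a ⅋-node, with a Player site.

A **naming** of a site $v$ is an injection $I_v\to\mathbb N$. A naming of a set of sites chooses one for each site. Let $\Omega(a)$ be the set of namings of all the sites of $a$.

By induction on the type, $\Omega(a)$ is in bijection with the set of all morphisms with domain $a$. Indeed, such a morphism is exactly a choice of new copy indices in every family. We identify the two sets.

The finite group $\mathrm{Aut}(a)$ acts on the shape and on the sets carried by its sites. It therefore acts on partial namings. On $\Omega(a)$ this action is $g\omega=\omega\circ g^{-1}$, so it is *free*.

*2) Traces:* Given a prestrategy $S$, an object $s$ and $\alpha:a\to\partial s$, the set
$$X(s,\alpha)=\{\partial\varphi\circ\alpha\mid\varphi:s\to s'\}\subseteq\Omega(a)$$
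is a **trace** of $S$ at $a$. Precomposing a trace with a morphism $b\to a$ gives a trace at $b$.

**Lemma 1.** *We have $S\perp T$ iff every trace of $S$ meets every trace of $T$ at the same position. If $S$ and $T$ reflect identities, they are thinly orthogonal iff all these intersections are singletons.*

*Proof.* The equation $\partial\varphi\circ\alpha=\partial\psi\circ\beta$ says that $(\varphi,\psi)$ solves the problem $\beta\alpha^{-1}$. Every problem has this form, which gives the first claim.

Two common elements $\partial\varphi_i\circ\alpha=\partial\psi_i\circ\beta$, for $i=1,2$, give a morphism $(\varphi_2\varphi_1^{-1},\psi_2\psi_1^{-1})$ of the pullback. If it is an identity, the two elements agree. Conversely, a morphism $(\varphi,\psi)$ of the pullback with domain $(s,t)$ puts both $\mathrm{id}$ and $\partial\varphi$ in $X(s,\mathrm{id})\cap X(t,\mathrm{id})$. If these agree, then $\varphi$ and $\psi$ are identities. ∎

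In particular, sums of strategies and connected components of strategies are strategies.

Call a nonempty $X\subseteq\Omega(a)$ **admissible** for $A$ if it meets every trace at $a$ of a member of $\mathbf U_{A^\perp}$, and meets exactly once every trace at $a$ of a member of $\mathbf T_{A^\perp}$. By Lemma 1, traces of strategies are admissible.

*3) Stabilisers:* With $s$ and $\alpha$ as above, the group $\alpha^{-1}\partial(\mathrm{Aut}(s))\alpha\le\mathrm{Aut}(a)$ is a **stabiliser** of $S$. A subgroup of $\mathrm{Aut}(a)$ is **thin** for $A$ if it is a stabiliser of a strategy on $A$.

Suppose that $H\le\mathrm{Aut}(a)$ preserves a nonempty $X\subseteq\Omega(a)$. We define a prestrategy $[X/H]$ as follows. Its objects are the $H$-orbits of $X$, and its morphisms are the $H$-orbits of $X\times X$. The orbit of $(\omega,\omega')$ goes from $H\omega$ to $H\omega'$ and is displayed as $\omega'\omega^{-1}$. Composition is well defined because the action is free. We write $[X]$ when $H$ is trivial.

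**Proposition 1.** *The prestrategy $[X/H]$ is a strategy iff $X$ is admissible. A subgroup of $\mathrm{Aut}(a)$ is thin iff it preserves an admissible set.*

*Proof.* The prestrategy $[X/H]$ reflects identities and has $H$ as a stabiliser. Its traces are the sets $X\circ\beta$ for $\beta:b\to a$. The first claim thus follows from Lemma 1, and gives the "if" part of the second. For the converse, the stabiliser associated with $(s,\alpha)$ preserves $X(s,\alpha)$. ∎

Hence subgroups of thin groups are thin. Also, a class and its biorthogonal closure have the same orthogonal. So admissibility for a type headed by ⅋, $\oplus$ or $?$ may be tested against the *generators* of its dual.

Thin groups describe the morphisms of the model completely. A connected strategy with stabiliser $H$ is equivalent over $A$ to the inclusion of the one-object groupoid $H$. By [3, Proposition 3], equivalent strategies are isomorphic in the bicategory of thin spans. A species is an arbitrary sum of transitive actions $\mathrm{Aut}(a)/H$. Up to isomorphism, a thin span is such a sum in which every $H$ is thin.

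### C. The Naming Game

*1) Schedules:* We now let the players choose names in turn. Given a set $N$ of sites, regarded as already named, each node receives a **payoff** $\kappa_N\in\{-1,0,+1\}$.

- A site in $N$ has payoff $0$. Other sites have payoff $-1$ if they belong to Player and $+1$ if they belong to Opponent.
- A $\otimes$-node has payoff $-1$ if some child does. Otherwise it has payoff $+1$ if some child does, and $0$ if none does.
- A ⅋-node follows the same rule with the signs exchanged.

These are the payoff rules of Melliès [5], in the form used for concurrent games [6]. They are monotone in the payoffs of the children. A node has payoff $0$ iff all sites in its subtree are in $N$. If it has payoff $-1$ (respectively $+1$), its subtree contains an unnamed Player (respectively Opponent) site.

A play starts from the empty naming. If the root has payoff $-1$, Player names a nonempty set of her unnamed sites. If it has payoff $+1$, Opponent does the same with his. The play ends at payoff $0$.

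**Definition 1.** A **schedule** for $H\le\mathrm{Aut}(a)$ consists of the following data.

- An $H$-invariant set $D$ of partial namings, containing the empty naming and closed under Opponent's moves.
- For each $\omega\in D$ of payoff $-1$, a Player move to some $\sigma(\omega)\in D$, such that $\sigma(h\omega)=h\sigma(\omega)$ for all $h\in H$.

**Example 1.** Take $n\ge2$ copies on each side of ${?o}\,⅋\,{!o}$, with the symmetric group acting diagonally. Opponent moves first, and copying his names is a schedule. On ${?o}\otimes{!o}$ the same group has no schedule, since Player must name her copies with nothing to tell them apart.

*2) Deadlocks:* Write $K_v$ for the stabiliser of a node $v$ in a group $K\le\mathrm{Aut}(a)$. A site $v$ is **$K$-settled** if $K_v$ acts trivially on $I_v$. A $K$-invariant set of sites has a $K$-invariant naming iff all its members are $K$-settled: one names a site in each orbit and transports the names.

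We say that $K$ is **deadlocked** if the root has payoff $-1$ when $N$ is the set of $K$-settled sites. By freeness of the action on $\Omega(a)$, this payoff is $0$ exactly when $K$ is trivial.

**Proposition 2.** *A group $H$ has a schedule iff none of its subgroups is deadlocked.*

*Proof.* Let $\omega$ be a partial naming fixed by a subgroup $K$. Its domain $N$ is contained in the set $M$ of $K$-settled sites. By monotonicity, $\kappa_N\ge\kappa_M$ if $M\setminus N$ has no Player site, and $\kappa_N\le\kappa_M$ if it has no Opponent site.

Assume that no subgroup is deadlocked. Let $\omega$ have payoff $-1$, and let $K$ be its stabiliser in $H$. Then $M\setminus N$ contains Player sites, and Player can name them all $K$-invariantly. Making this choice at one $\omega$ in each $H$-orbit and transporting it gives a schedule, with $D$ the set of all partial namings.

Conversely, assume that $H$ has a schedule and that $K\le H$ is deadlocked. We build a play of $K$-invariant namings. At Player's turn, equivariance preserves invariance. At Opponent's turn, $M\setminus N$ contains Opponent sites, and he names them all $K$-invariantly. The play ends with a $K$-invariant element of $\Omega(a)$. So $K$ is trivial, and hence not deadlocked, a contradiction. ∎

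### D. Processes Without Causal Order, and Other Related Work

*1) Models with symmetry:* Thin concurrent games and thin spans have been mapped to species in [7] and [8]. Our question is which species are reached from thin spans. Stable species [9] restrict stabilisers by an orthogonality under which two groups must intersect trivially, a condition that can be checked one element at a time. The condition in Proposition 2 concerns whole subgroups, much as Ehrhard's hypercoherences [10] concern finite sets rather than pairs. Recently, Blanchi, Clairambault, Crubillé and Forest added an order representing time to thin spans [11]. We work in the original model, without added structure.

*2) Processes:* Fix a finite nonempty set of **parties**. Each party $u$ has a finite nonempty set $Q_u$ of **questions**, and these sets are disjoint. Each question $x$ has a finite nonempty set $O_x$ of **answers**.

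A **run** $c=(x_u,o_u)_u$ chooses one question for each party, together with an answer to it. An **environment** $f$ chooses an answer to every question. It **agrees** with $c$ if $f(x_u)=o_u$ for all $u$.

**Definition 2.** A **process** is a set $\mathcal C$ of runs such that each environment agrees with exactly one of them. A group **acts** on $\mathcal C$ if it acts compatibly on parties, questions and question–answer pairs, and preserves $\mathcal C$.

These are the process functions of Baumeler and Wolf, presented by their graphs as in [12].

**Example 2** ([4]). Take three parties with Boolean questions and answers. The eight runs satisfying
$$x_1=\neg o_2\wedge o_3,\qquad x_2=\neg o_3\wedge o_1,\qquad x_3=\neg o_1\wedge o_2$$
form a process. No party can be questioned first, since no question is constant.

If a party is always asked the same question, that question is fixed by every symmetry fixing the party. Example 2 shows that such a party need not exist. We shall recover the fixed question all the same.

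*3) Cube tilings:* Hajós proved Minkowski's conjecture: if the unit cube tiles $\mathbb R^d$ along a lattice, then in some coordinate all lattice vectors are integers [13], [14]. Keller's proposed extension to arbitrary tilings, that two cubes always share a facet, is false [15]. Periodic cube tilings can be encoded as partitions into boxes [16], and hence as processes. We will see that the integrality statement survives, prime by prime, for their periods.

## III. The Symmetries of a Process

In Sections III-A to III-C, a hyperelementary group $K$ acts on a process $\mathcal C$. Writing $K_u$ for the stabiliser of a party, we assume towards a contradiction:

$$\text{for every party }u,\text{ the group }K_u\text{ fixes no question in }Q_u.\tag{$*$}$$

The plan is to run the process against an environment whose answers to different questions do not commute. This splits a certain module into pieces induced from small subgroups. An invariant modulo $p$ will forbid such a splitting.

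### A. Noncommutative Environments

The next lemma is a ring-theoretic form of the known passage from process functions to product bases [12], [17].

**Lemma 2.** *Let $R$ be a $\mathbb Q$-algebra with elements $e_{x,o}$. Suppose that for each question $x$ the $e_{x,o}$ are orthogonal idempotents with sum $1$, and that elements belonging to different parties commute. Then the elements*
$$e_c=\prod_u e_{x_u,o_u}\qquad(c\in\mathcal C)$$
*are orthogonal idempotents with sum $1$.*

*Proof.* Each $e_c$ is a product of commuting idempotents. Two distinct runs of $\mathcal C$ give different answers to some common question, since otherwise one environment would agree with both. This gives orthogonality.

Let $\delta_{x,o}$ be the indicator function of $f(x)=o$, and let $V_u$ be the rational span of those belonging to $u$. A basis of $V_u$ consists of $1$ and the $\delta_{x,o}$, with one answer omitted for each $x$. Hence $\delta_{x,o}\mapsto e_{x,o}$ defines a linear map $V_u\to R$ preserving $1$.

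Different parties involve disjoint variables, so $\bigotimes_uV_u$ embeds in the space of functions on environments. The definition of a process therefore gives
$$\sum_{c\in\mathcal C}\ \bigotimes_u\delta_{x_u,o_u}=\bigotimes_u1 .$$
Apply the linear maps and multiply in $R$. ∎

### B. A Group Acting on Trees

*1) The group:* Write $m=|K|=np^r$, where $K$ has a normal cyclic subgroup $\langle\gamma\rangle$ of order $n$ prime to $p$. The Chinese remainder theorem gives a homomorphism $\theta:K\to(\mathbb Z/m)^\times$ such that
$$k\gamma k^{-1}=\gamma^{\theta(k)},\qquad\theta(k)\equiv1\pmod{p^r}.$$
Note that $\theta(\gamma)=1$. For a $p$-group, both $\gamma$ and $\theta$ are trivial.

Let $\zeta$ be a primitive $m$-th root of unity, and put $Z=\langle\zeta\rangle$ and $L=\mathbb Q(\zeta)$. The group $K$ acts on both by $\zeta\mapsto\zeta^{\theta(k)}$. Let $E$ be the abelian group of functions $\phi:K\to Z$, with the action
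$$(k\phi)(j)=\phi(k^{-1}j)^{\theta(k)}.$$
The constant functions form a copy of $Z$, which is a direct factor of the group $E$.

Take a copy $E_x$ of $E$ for each question $x$. Let $G$ be generated by these copies, subject to two relations: the copies of $Z$ are identified, and $E_x$ commutes with $E_y$ when $x$ and $y$ belong to different parties. Thus
$$G\cong Z\times\prod_uW_u,\qquad W_u=\mathop{\ast}_{x\in Q_u}E_x/Z,$$
where $\ast$ is the free product. An element $k\in K$ acts on $G$ by sending $\phi\in E_x$ to $k\phi\in E_{kx}$. Put
$$\Gamma=G\rtimes K,\qquad\Gamma_0=Z\rtimes K.$$
Call a subgroup of $\Gamma$ **full** if it projects onto $K$.

*2) The trees:* Let $\mathcal T_u$ be the Bass–Serre tree of $W_u$ [18]. Its vertices are the elements $w\in W_u$ and the cosets $w(E_x/Z)$, the latter labelled by $x$. Each element is joined to the cosets containing it. This tree is locally finite.

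The group $G$ acts on $\mathcal T_u$ through $W_u$, and $k\in K$ maps $\mathcal T_u$ to $\mathcal T_{ku}$. So $\Gamma$ acts by isometries on the finite-dimensional CAT(0) complex $\prod_u\mathcal T_u$. There are finitely many orbits of cells and their stabilisers are finite, so the action is proper and cocompact. The vertices in $\prod_uW_u$ form a single orbit, isomorphic to $\Gamma/\Gamma_0$.

**Lemma 3.** *A full finite subgroup $F\le\Gamma$ fixes exactly one point of $\Gamma/\Gamma_0$.*

*Proof.* Let $F_u\le F$ be the preimage of $K_u$. This finite group acts on $\mathcal T_u$ preserving the two kinds of vertices, so its fixed points form a nonempty subtree.

Since $F_u$ projects onto $K_u$, assumption $(*)$ shows that it fixes no coset vertex. Every edge has a coset vertex as an endpoint, so the fixed subtree is a single vertex $w_u\in W_u$.

An element of $F$ above $k$ conjugates $F_u$ to $F_{ku}$, and hence sends $w_u$ to $w_{ku}$. Thus $F$ fixes $(w_u)_u$. It fixes no other point of $\prod_uW_u$, by uniqueness of each $w_u$. ∎

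### C. An Invariant of Projective Modules

Write $K_0$ for the Grothendieck group of finitely generated projective modules. We use one deep published result. The K-theoretic Farrell–Jones conjecture holds for CAT(0) groups [19], [20], and by [21, Theorem 0.5(i)] it has the following consequence.

**Theorem 1** (Bartels, Lück, Reich, Wegner). *Let $\Gamma$ act properly and cocompactly by isometries on a finite-dimensional CAT(0) space. Then induction gives an isomorphism*
$$\operatorname*{colim}_{F\le\Gamma\text{ finite}}K_0(\mathbb QF)\ \cong\ K_0(\mathbb Q\Gamma),$$
*where the colimit is taken over inclusions and conjugations.*

So a homomorphism out of $K_0(\mathbb Q\Gamma)$ may be defined by compatible homomorphisms out of the groups $K_0(\mathbb QF)$.

Let $\varepsilon\in\mathbb QZ$ be the idempotent for which the inclusion $Z\subset L$ induces $\varepsilon\mathbb QZ\cong L$. It corresponds to the faithful characters of $Z$, so it is fixed by every automorphism of $Z$ and is central in $\mathbb Q\Gamma$. We regard $L$ as a $\Gamma_0$-module, with $Z$ acting by multiplication and $K$ through $\theta$.

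**Lemma 4.** *There is a homomorphism $\lambda:K_0(\mathbb Q\Gamma)\to\mathbb Z[\zeta]/(p)$ that sends $\mathrm{Ind}_{\Gamma_0}^\Gamma L$ to $1$ and vanishes on modules induced from finite subgroups that are not full.*

*Proof.* Let $M$ be a finitely generated $\mathbb Q\Gamma_0$-module. Then $\varepsilon M$ is an $L$-vector space on which $K$ acts semilinearly and $\gamma$ acts linearly. Set
$$\lambda_0(M)=\mathrm{Tr}_L(\gamma\mid\varepsilon M)\bmod p .$$
The trace is a sum of $n$-th roots of unity, so it lies in $\mathbb Z[\zeta]$. Clearly $\lambda_0$ is additive and $\lambda_0(L)=1$.

We claim that $\lambda_0$ vanishes on modules induced from non-full subgroups of $\Gamma_0$. By transitivity of induction, it suffices to treat $M=\mathrm{Ind}_{Z\rtimes K'}^{\Gamma_0}N$ with $K'$ a proper subgroup of $K$. Then
$$\varepsilon M=\bigoplus_{k\in K/K'}k\cdot\varepsilon N .$$

Suppose that $\gamma\notin K'$. Every conjugate of $\gamma$ generates $\langle\gamma\rangle$, so none lies in $K'$. Hence $\gamma$ fixes no coset, and its trace is $0$.

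Suppose that $\gamma\in K'$. Then $p$ divides $[K:K']$. The space $\varepsilon N$ has a basis of eigenvectors of $\gamma$. If $\gamma y=\xi y$ and $t$ is an inverse of $\theta(k)$ modulo $m$, then
$$\gamma(ky)=k(\gamma^ty)=k(\xi^ty)=\xi\,(ky).$$
So all $[K:K']$ summands have the same trace, which proves the claim.

Now let $F\le\Gamma$ be finite. If $F$ is not full, put $\lambda_F=0$. If it is full, Lemma 3 gives a unique coset $g\Gamma_0$ such that $g^{-1}Fg\le\Gamma_0$. Define $\lambda_F$ by conjugating by $g$, inducing to $\Gamma_0$, and applying $\lambda_0$. The representative $g$ does not matter, since inner automorphisms act trivially on $K_0(\mathbb Q\Gamma_0)$.

This family is invariant under conjugation, by uniqueness of the coset. Consider an inclusion $F\le F'$. If both groups are full, they determine the same coset, so $\lambda_{F'}\circ\mathrm{Ind}=\lambda_F$. If only $F'$ is full, both sides vanish by the claim. If neither is full, both sides vanish by definition. Theorem 1 now provides $\lambda$. ∎

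### D. Fixed Questions

**Theorem 2.** *If a hyperelementary group $K$ acts on a process, then some party $u$ has a question fixed by $K_u$.*

*Proof.* Assume $(*)$, and consider the algebra $R=\varepsilon\mathbb QG$, whose unit is $\varepsilon$. Let $G$ act on $R$ by left multiplication and $K$ by automorphisms. As a $\Gamma$-module,
$$R\cong\mathrm{Ind}_{\Gamma_0}^\Gamma L,\qquad\text{so}\qquad\lambda(R)=1.$$

We construct an equivariant environment in $R$. Put
$$V=\Big\{v:K\to\mathbb Z/m\ \Big|\ \sum_jv(j)=1\Big\}.$$
The group $K$ acts on $V$ by translation, and this action is free. Indeed, if the stabiliser of $v$ has order $d$, then $\sum_jv(j)$ is a multiple of $d$ in $\mathbb Z/m$. Since $d$ divides $m$, this forces $d=1$.

The characters of $E$ extending the inclusion $Z\subset L^\times$ are exactly the maps $\chi_v(\phi)=\prod_j\phi(j)^{v(j)}$ for $v\in V$. They give an isomorphism $\varepsilon\mathbb QE_x\cong L^V$. Let $e_{x,v}$ be the corresponding primitive idempotents. From $\chi_{kv}(k\phi)=\chi_v(\phi)^{\theta(k)}$ we get $k(e_{x,v})=e_{kx,kv}$.

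Since $K$ acts freely on the pairs $(x,v)$, we can choose answers $\rho(x,v)\in O_x$ equivariantly. Set
$$e_{x,o}=\sum_{v:\ \rho(x,v)=o}e_{x,v}.$$
These elements satisfy the hypotheses of Lemma 2. Therefore
$$R=\bigoplus_{c\in\mathcal C}Re_c,\qquad k(e_c)=e_{kc}.$$

For a run $c=(x_u,o_u)_u$, let $K_c$ be its stabiliser and let $G_c$ be the subgroup generated by the $E_{x_u}$. These subgroups commute, so $G_c$ is finite. Put $F_c=G_c\rtimes K_c$. Then $M_c=\mathbb QG_c\,e_c$ is an $F_c$-module, and $Re_c\cong\mathbb QG\otimes_{\mathbb QG_c}M_c$. Grouping runs into orbits gives
$$R\cong\bigoplus_{[c]\in\mathcal C/K}\mathrm{Ind}_{F_c}^\Gamma M_c .$$

No $F_c$ is full, because if $K$ fixed $c$ then $K_u$ would fix $x_u$. Hence $\lambda(R)=0$ by Lemma 4. Since $\mathbb Z[\zeta]/(p)$ is not the zero ring, this contradicts $\lambda(R)=1$. ∎

Before returning to semantics, we record the geometric consequence.

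**Corollary 1.** *Let $[0,1)^d+\Theta$ be a tiling of $\mathbb R^d$ invariant under $N\mathbb Z^d$, for some integer $N\ge1$. Let $\Lambda=\{y\mid\Theta+y=\Theta\}$ be its group of periods. For every prime $p$, there is a coordinate in which all vectors of $\Lambda$ are rational with denominator prime to $p$.*

*In particular, if $\Theta\subseteq\mathbb Z[1/p]^d$, then in some coordinate all periods are integers.*

*Proof.* Take the coordinates as parties. The questions of party $i$ are the classes in $\mathbb R/\mathbb Z$ of the numbers $t_i$, for $t\in\Theta$. The answers to a question are its $N$ lifts to $\mathbb R/N\mathbb Z$. Each of the $N^d$ elements of $\Theta/N\mathbb Z^d$ gives a run.

By Keller's lemma [22], distinct points of $\Theta$ differ by a nonzero integer in some coordinate. Given two distinct classes modulo $N\mathbb Z^d$, choose representatives that coincide in every coordinate where they are congruent modulo $N$. The lemma then gives a common question with different answers. So no environment agrees with two runs. Each run agrees with a fraction $N^{-d}$ of the environments, so the runs form a process.

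The finite abelian group $\Lambda/N\mathbb Z^d$ acts on this process and fixes each party. By Theorem 2, its Sylow $p$-subgroup fixes a question of some party $i$. The elements of that subgroup therefore have integral $i$-th coordinate. Every period has a multiple, by an integer prime to $p$, whose class lies in that subgroup. ∎

When $\Theta$ is a lattice, the last assertion is the Minkowski–Hajós theorem for prime-power denominators.

## IV. Sequential Structure

We now show that a deadlocked thin group would act on a process satisfying $(*)$. The first step is to find enough counter-strategies.

### A. Sequential Environments

We define the **sequential** sets of namings of a subtree by induction. They describe behaviours of Opponent.

- At an Opponent site, every singleton is sequential.
- At a Player site, the set of all namings is sequential.
- At a ⅋-node, every product of sequential sets is sequential.
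- At a $\otimes$-node, list the children in any order. Then
$$\{(\omega_1,\dots,\omega_l)\mid\omega_j\in Y_j(\omega_1,\dots,\omega_{j-1})\text{ for all }j\}$$
is sequential whenever every $Y_j(\omega_1,\dots,\omega_{j-1})$ is sequential for the $j$-th child.

For example, a **constant** set, which prescribes the names at Opponent sites and leaves Player sites free, is sequential.

**Lemma 5.** *If $a$ is a position of $A$, every sequential $Y\subseteq\Omega(a)$ is admissible for $A^\perp$.*

*Proof.* We use induction on $A$. The case of $o$ is immediate.

If $A$ is headed by ⅋, $\oplus$ or $?$, then $Y$ has respectively the form
$$Y_1\times Y_2,\qquad Y_1,\qquad\mathrm{Inj}(I,\mathbb N)\times\prod_{i\in I}Y_i,$$
where each $Y_i$ is admissible by induction. So $Y$ is a trace of $[Y_1]\times[Y_2]$, of the sum of $[Y_1]$ with the empty strategy, or of $!\big(\sum_i[Y_i]\big)$. Each of these is a strategy on $A^\perp$.

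If $A$ is headed by $\otimes$, $\&$ or $!$, it suffices to test $Y$ against the generators of $A$. Their traces at $a$ have respectively the form
$$X_1\times X_2,\qquad X_1,\qquad\mathrm{Inj}(I,\mathbb N)\times\prod_{i\in I}X_i,$$
where the $X_i$ are traces of uniform prestrategies. We construct a common element one child at a time, in the order used to define $Y$. The Opponent site allows exactly one choice. By induction, every other child allows at least one choice, and exactly one if the $X_i$ are traces of strategies. ∎

Thus an admissible set for $A$ meets every sequential set exactly once.

### B. From Deadlocks to Processes

**Proposition 3.** *Every deadlocked thin group $K$ acts on a process satisfying $(*)$.*

*Proof.* By Proposition 1, $K$ preserves an admissible set $X\subseteq\Omega(a)$. Compute payoffs with the $K$-settled sites regarded as named. These payoffs are $K$-invariant. Call a node **blocked** if it and all its ancestors have payoff $-1$. The root is blocked.

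*Parties.* The parties are the blocked $\otimes$-nodes. For such a node $u$, let $\mathrm{In}(u)$ be the set of Player sites in the subtrees of its blocked children. Let $\mathrm{Out}(u)$ be the set of Opponent sites in the subtrees of its other children.

An Opponent site is never blocked, and it belongs to $\mathrm{Out}(u)$ exactly when $u$ is its nearest blocked ancestor. So the sets $\mathrm{Out}(u)$ are disjoint. If an Opponent site belongs to none of them, its nearest blocked ancestor is a ⅋-node. The unblocked children of such a node have payoff $0$, so the site is $K$-settled. Fix a $K$-invariant naming $\nu$ of these remaining sites.

*Environments.* Let $O_u$ be the finite nonempty set of namings of $\mathrm{Out}(u)$ that map each $I_v$ onto $\{0,\dots,|I_v|-1\}$. Given functions $f_u$ from the namings of $\mathrm{In}(u)$ to $O_u$, put
$$Y_f=\{\omega\in\Omega(a)\mid\omega\text{ extends }\nu,\ \ \omega|_{\mathrm{Out}(u)}=f_u(\omega|_{\mathrm{In}(u)})\text{ for all }u\}.$$

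This set is sequential, by induction over the blocked nodes. A blocked site belongs to Player and is unconstrained. At a blocked ⅋-node we take a product, using the constant sets given by $\nu$ for the unblocked children. At a party $u$ we list the blocked children first, and use the constant sets prescribed by $f_u$ for the others. By Lemma 5, $X\cap Y_f$ is a singleton.

*Runs.* Let $X_0$ consist of the $\omega\in X$ that extend $\nu$ and satisfy $\omega|_{\mathrm{Out}(u)}\in O_u$ for all $u$. This set is $K$-invariant. Taking the $f_u$ constant shows that restriction is a bijection $X_0\to\prod_uO_u$. In particular there is at least one party, since the nontrivial group $K$ acts freely on $X_0$.

The questions of $u$ are the pairs $(u,\omega|_{\mathrm{In}(u)})$ for $\omega\in X_0$, each with answer set $O_u$. Every $\omega\in X_0$ determines a run, and distinct elements determine distinct runs. Any environment extends to a family $f$ as above, and it agrees with the run of $\omega$ iff $\omega\in Y_f$. Since $X\cap Y_f\subseteq X_0$, we obtain a process on which $K$ acts.

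*No fixed question.* A party $u$ has a child of payoff $-1$, so $\mathrm{In}(u)$ contains an unsettled site $v$. The group $K_v$ fixes no naming of $v$. It is contained in $K_u$, because $u$ is an ancestor of $v$. Hence $K_u$ fixes no question of $u$. ∎

We can now prove the main result.

**Theorem 3.** *Let $S$ be a strategy on any type, and let $H$ be a stabiliser of $S$. Every hyperelementary subgroup of $H$ has a schedule.*

*Proof.* Subgroups of hyperelementary groups are hyperelementary, and subgroups of thin groups are thin. By Proposition 3 and Theorem 2, no thin hyperelementary group is deadlocked. Apply Proposition 2. ∎

The theorem has consequences for arbitrary stabilisers.

**Corollary 2.** *Let $H\le\mathrm{Aut}(a)$ be any thin group.*

1. *For each prime $p$, $H$ has a subgroup of index prime to $p$ that is thin and has a schedule.*
2. *The permutation character of $\mathrm{Aut}(a)$ on $\mathrm{Aut}(a)/H$ is an integer combination of its permutation characters on sets $\mathrm{Aut}(a)/K$, where each $K$ is thin and has a schedule.*

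*Proof.* For (1), take a Sylow $p$-subgroup. For (2), Solomon's induction theorem [23, Theorem 8.10] writes the trivial character of $H$ as an integer combination of characters $\mathrm{Ind}_K^H1$ with $K$ hyperelementary. Induce this identity to $\mathrm{Aut}(a)$. ∎

### C. Classification up to Order Three

*1) The converse:* Call a type **flat** if no $!$ occurs in the scope of a ⅋ or a $?$. Give $o$ order zero. If $B_1,\dots,B_k$ are simple types of order at most two, then $C=B_1^\perp\oplus\dots\oplus B_k^\perp$ is flat. The uncurried form of $B_1\to\dots\to B_k\to o$ is ${?C}\,⅋\,o$, and the final $o$ affects neither traces nor payoffs. So the next theorem covers all simple types of order at most three, in uncurried form.

**Theorem 4.** *Let $C$ be flat and let $a$ be a position of $?C$. Every $H\le\mathrm{Aut}(a)$ that has a schedule is thin. Hence, for hyperelementary $H$, the following are equivalent:*

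1. *$H$ is thin;*
2. *$H$ has a schedule;*
3. *no subgroup of $H$ is deadlocked.*

*Proof.* By Theorem 3 and Proposition 2, only the first assertion needs proof. Write $a=(a_i)_{i\in I}$, and assume that no subgroup of $H$ is deadlocked. We use two facts about each copy $a_i$.

(i) If one of its Player sites is unnamed, it has payoff $-1$. This follows by induction on the shape, as no Opponent site lies under a ⅋-node.

(ii) Every naming of its Player sites extends to an element of any given trace at $a_i$ of a member of $\mathbf U_{C^\perp}$. The extension is unique for traces of members of $\mathbf T_{C^\perp}$. This is Lemma 5 for the constant sets of $C^\perp$.

We describe a procedure in rounds. Its state is a naming $\omega$ of all sites of the copies in some $J\subseteq I$, initially empty. Let $K$ be the stabiliser of $\omega$ in $H$, and compute payoffs from the $K$-settled sites.

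Suppose that $J\ne I$. Let $J'$ consist of the $i\notin J$ whose Player sites are all $K$-settled. This set is $K$-invariant, and we claim that it is nonempty. This is clear if $K$ is trivial. Otherwise the root has payoff $+1$, so some copy $a_i$ has payoff $+1$. That copy contains an unsettled site, so $i\notin J$. By (i), $i\in J'$.

Player names the Player sites of the copies in $J'$ in a $K$-invariant way. Opponent then names their remaining sites arbitrarily, and the round ends.

Once $J=I$, every copy has payoff $0$. Since $K$ is not deadlocked, the last Player site, which carries $I$, is $K$-settled, and Player names it. We make all of Player's choices at one state in each $H$-orbit and transport them. The set $X\subseteq\Omega(a)$ of possible outcomes is then $H$-invariant.

Consider a trace $\mathrm{Inj}(I,\mathbb N)\times\prod_iY_i$ of a generator $!T$ of $!C^\perp$. An outcome lies in it iff each reply of Opponent lands in the relevant $Y_i$. By (ii), such replies exist in every round, and they are unique if $T$ is a strategy. So $X$ is admissible, and $H$ is thin by Proposition 1. ∎

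At these types, every strategy with hyperelementary stabilisers is therefore isomorphic to a sum of strategies $[X/H]$ computed by this procedure.

*2) Species with no thin presentation:* The classification shows that thinness cannot be checked one symmetry at a time.

**Example 3.** Let $K=(\mathbb Z/2)^r$ with $r\ge2$. Consider ${?}{!}{?}o$, which is $((o\to o)\to o)\to o$ with its inert occurrences of $o$ removed. Take one copy of ${!}{?}o$ for each subgroup $M$ of index two in $K$. That copy consists of $|K|$ empty families and one family with two elements. Let $K$ fix each copy, permute its empty families regularly, and act on its two-element family through $K/M$.

For $K$, every copy has payoff $-1$, so $K$ is deadlocked. A nontrivial proper subgroup lies in some $M$, and gives that copy payoff $+1$. By Theorem 4, *every proper subgroup of $K$ is thin, but $K$ is not*.

Yet $K$ meets every stabiliser of a counter-strategy trivially. A common element would preserve an admissible set for the type and one for its dual. It would fix their unique common naming, and so be the identity.

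For $r=2$, the example follows the pattern of Berry's stable but non-sequential function [24]. Each symmetry leaves some copy available to start with, but no copy serves for all of them.

*3) Higher types:* A schedule may react to the order in which Opponent's names arrive, whereas a span cannot. As a result, the converse of Theorem 3 fails in general.

**Example 4.** Consider
$$\big(({!o}\,⅋\,{?o})\otimes({!o}\,⅋\,{?o})\big)\ ⅋\ ({?o}\otimes{!o}),$$
and write $o_1,p_1,o_2,p_2,p_3,o_3$ for the namings of its six sites, from left to right. Let $H=\langle h\rangle\cong\mathbb Z/4$ swap two copies at the sites of $o_1,o_2,p_3$, and rotate four copies at the other sites. Both $H$ and $\langle h^2\rangle$ give payoff $+1$, so $H$ has a schedule.

Suppose that $H$ preserves an admissible set $X$. The constant sets show that $X$ is the graph of a function $(o_1,o_2,o_3)\mapsto(p_1,p_2,p_3)$. A sequential set may choose $o_3$ as any function of $p_3$, and it meets $X$ only once. So $p_3$ does not depend on $o_3$.

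By invariance under $h$, $p_3$ is not constant. Exchanging the indices $1$ and $2$ if necessary, we find $p_3(o_1,o_2)\ne p_3(o_1',o_2)$. By invariance under $h^2$, the function $p_2(o_1,o_2,-)$ is not constant. Hence there are $o_3,o_3'$ with
$$p_2(o_1,o_2,o_3)\ne p_2(o_1',o_2,o_3').$$
These two points of $X$ lie in one sequential set, which keeps $o_2$ constant, chooses $o_1$ from $p_2$, and chooses $o_3$ from $p_3$. This contradicts Lemma 5, so $H$ is not thin.

## V. Conclusion

Thin spans are defined without time, but their hyperelementary symmetries are all compatible with sequential play. Up to order three, this is exactly what distinguishes them among species with such stabilisers. For these groups, the dependence of the thin approach on time is thus a consequence of the orthogonality itself.

Two questions remain. The first is whether Theorem 2 holds for every finite group. By Proposition 3, this would give a schedule for every stabiliser of every thin span. Our invariant cannot decide it: if $K$ is not hyperelementary, Solomon's theorem makes $L$ an integer combination of modules induced from non-full subgroups. The second is to find a notion of schedule that is insensitive to the race in Example 4, and so to extend Theorem 4 to all types.
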